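# Approximating Long Path and Long Cycle: A PTAS for Unit Disk Graphs, and No Constant Factor for Disk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time approximation scheme for Long Path and Long Cycle on unit disk graphs. It is deterministic, allows vertex weights, and finds a solution of weight at least $(1-\varepsilon)$ times the optimum in time $n^{O(1/\varepsilon)}$. To our knowledge, no constant-factor approximation was known for these graphs. The scheme extends to connected, similarly sized fat objects in the plane and to string graphs of bounded degree. We also show that both the similar sizes and the dimension are essential. Unless P = NP, neither problem has a constant-factor approximation on disk graphs, even without a clique on four vertices, or on unit ball graphs in $\mathbb R^3$. The algorithm rests on a rerouting lemma for cycles that may cross themselves. With it we replace the input by a few induced subgraphs of logarithmic treewidth, one of which contains a nearly optimal solution.

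## 1 Introduction

A unit disk graph has a vertex for each of $n$ disks of radius 1 in the plane and an edge for each intersecting pair. These graphs are a standard model of wireless networks. They are also the first test of whether an algorithmic method can cope with large cliques and crossing edges. For Independent Set, Vertex Cover and Dominating Set, approximation schemes have been known since the 1990s [20].

We study Long Path and Long Cycle, which ask for a path or a cycle with as many vertices as possible. Both are NP-hard on unit disk graphs [21]. Fomin, Lokshtanov, Panolan, Saurabh and Zehavi [13] decide in time $2^{O(\sqrt k)}(n+m)$ whether there is a solution on at least $k$ vertices. This is polynomial for $k=O(\log^2 n)$. It leaves open how well one can do in polynomial time when the optimum is large. We show that one can come arbitrarily close to it.

**Theorem 1.** *For every $\varepsilon\in(0,1)$, Long Path and Long Cycle on unit disk graphs can be approximated within a factor $1-\varepsilon$ in deterministic time $n^{O(1/\varepsilon)}$.*

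As in [13], the disks are part of the input. The proof uses two of their properties: they are connected sets in the plane, and they can be grouped into cliques that each interact with few other cliques. We call such a grouping a *cell partition* (Definition 4).

**Theorem 2.** *Fix $\Delta$. Given a vertex-weighted string graph with a string representation and a cell partition of degree $\Delta$, one can find a path (resp. cycle) of weight at least $1-\varepsilon$ times the maximum. The running time is $n^{O(1/\varepsilon)}$ times a polynomial in the input size.*

Theorem 2 covers disks with a bounded ratio of radii, similarly sized fat polygons, and string graphs of bounded degree. For the two next natural classes, the answer changes completely.

**Theorem 3.** *Unless P = NP, neither Long Path nor Long Cycle has a polynomial-time constant-factor approximation on*

1. *disk graphs with no clique on four vertices, or*
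2. *unit ball graphs in $\mathbb R^3$,*

*even if a geometric representation is given.*

The first part may be unexpected, since disk graphs with bounded cliques have separators of size $O(\sqrt n)$ [27]. So small cliques and small separators do not explain Theorem 1. NP-hardness excludes a fully polynomial scheme in Theorem 1. We do not know whether $1/\varepsilon$ can be removed from the exponent of $n$.

We now outline the algorithm. The marking idea of [13, 22] reduces the problem to weighted graphs of bounded degree. One would then like to use Baker's shifting technique [3], which deletes every $t$-th layer. This breaks a cycle into many paths, and three difficulties arise in joining them again.

First, the reduced graph can have arbitrarily large clique minors, and the cycle can cross itself many times. Crossing edges cannot always be uncrossed. We show that a large family of mutually crossing strands still admits an improving exchange, on three strands in each direction. Together with the sparsity of string graphs without large bicliques [14], this makes the number of strands decay geometrically towards the layer that we want to cut.

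Second, the layers branch like a tree, and a side branch near a cut may carry most of the weight. We give up a branch only if it is small compared with its distance from the cut. Each vertex is then given up for only $O(\log n)$ of the $t$ shifts, however deeply it is nested.

Third, the algorithm does not know where the solution crosses a cut. We show that any sufficiently large constant number of disjoint paths across the cut will do. The result is a graph of treewidth $O(t)$ that loses an $O(\log n/t)$ fraction of the optimum, and we take $t=\Theta(\log n/\varepsilon)$.

### 1.1 Related Works on Long Path and Long Cycle

On general graphs, Long Path has no constant-factor approximation unless P = NP [23], even on cubic Hamiltonian graphs [4]. When the optimum is $L$, polynomial-time algorithms find a solution of length $\exp(\Omega(\sqrt{\log L}))$ [15]. Better bounds, still far from a constant factor, are known for bounded degree [9]. Among geometric graphs, a constant factor is known for Long Cycle on solid grid graphs [2].

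Work on unit disk graphs and fat objects has concentrated on exact algorithms [6, 12, 13, 25]. Their optimality was argued from the Exponential Time Hypothesis, which recent manuscripts report to be false; see the discussion in [1]. Our lower bounds assume only P ≠ NP. For Subset TSP and Steiner Tree, Kisfaludi-Bak and Marx [24] obtained approximation schemes on connected, similarly sized fat objects in the plane, and proved APX-hardness when any one of the three conditions on the objects is dropped.

The closest work to our rerouting argument is by Gahlawat, Rathod and Zehavi [16]. For a cycle through $k$ terminals in a planar graph, they show that $O(\log k)$ concentric cycles make a vertex irrelevant. The choice of a cheapest solution and the rerouting of parallel strands appear there. A related logarithmic bound is in [5]. Moving a linkage onto prescribed paths across an annulus is known as combing [18]. Our lemmas of this kind need no planar annulus. Charging a loss to a ratio of sizes is familiar from padded decompositions [26]. The hardness proof uses the exclusive-or gadget of [17] and self-improvement as in [23].

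## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and logarithms are binary. A vertex set is *connected* if it induces a connected subgraph. Two disjoint sets *touch* if an edge joins them. The *contact graph* of a family of disjoint sets has an edge for each touching pair. Weights are nonnegative integers.

**String graphs.** A *string representation* of $G$ consists of a planar graph $P$ and a connected set $P_v\subseteq V(P)$ for each $v\in V(G)$, such that distinct $u,v$ are adjacent exactly when $P_u\cap P_v\ne\emptyset$. We call $P_v$ a *region*. Graphs with such a representation are the *string graphs*. The contact graph of disjoint connected sets in a string graph is again a string graph, as one sees by taking unions of regions.

**Definition 4 (Cell partition).** A *cell partition of degree $\Delta$* is a partition of $V(G)$ into cliques, called *cells*, each of which touches at most $\Delta$ others.

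**Observation 5.** *Consider disks or simple polygons of diameter at most $\rho$, each containing a given disk of radius 1. A string representation of their intersection graph and a cell partition of degree $O(\rho^2)$ can be computed in polynomial time.*

*Proof.* Let $P$ be the incidence graph of the vertices, edges and faces of the arrangement, and let each region consist of the features inside an object. Put two objects in the same cell if the centers of their inner disks lie in the same square of the unit grid. ∎

Thus Theorem 2 implies Theorem 1. We use the following two results.

**Proposition 6 ([14]).** *For every $s$ there is a $c$ such that every $p$-vertex string graph with no $K_{s,s}$ subgraph has at most $cp$ edges.*

**Proposition 7 (Product Ramsey theorem [19]).** *For all $r,s'$ there is an $s$ such that every $r$-coloring of $\binom{[s]}2\times\binom{[s]}2$ is constant on $\binom I2\times\binom J2$ for some sets $I,J$ of size $s'$.*

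**Treewidth.** Recall that if every connected induced subgraph without a separating clique has treewidth at most $w$, then so does the whole graph.

**Proposition 8 ([10]).** *A planar graph with a rooted spanning tree has a tree decomposition in which every bag is the union of at most three tree paths ending at the root.*

**Proposition 9 ([7, 8]).** *In a graph of treewidth $w$ with weights on vertices and edges, a maximum-weight path or cycle can be found in time $2^{O(w)}$ times a polynomial in the input size.*

## 3 Rerouting Scheme

The purpose of this section is to give a condition under which vertices can be deleted without losing a cycle through prescribed terminals. Here $G$ is a string graph of maximum degree at most $\Delta$, and $\omega$ is a constant. All further constants depend only on $\Delta$ and $\omega$.

Fix a cycle $C_0$ and a nonempty set $K\subseteq V(C_0)$. To treat paths at the same time, we allow $C_0$ to have one *virtual* edge that is not in $G$ and has both ends in $K$. A *variant* is a cycle that contains every edge of $C_0$ incident with $K$ and has all its other edges in $G$. The *arcs* of a variant $C$ are the components of $C-K$. Both ends of an arc have a neighbor in $K$. A *segment* is a subpath of an arc.

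We use a standard *exchange*. Take a family of disjoint cycles and two disjoint subpaths $\alpha,\beta$ of them. Take two disjoint $\alpha$–$\beta$ paths that use no edge of the cycles and have no inner vertex on them. Add these paths, and on each of $\alpha,\beta$ delete the edges and inner vertices of the subpath between their ends. If $\alpha,\beta$ lie on different cycles, these become one cycle. If they lie on the same cycle, we get either one cycle, or two cycles that each contain one of the two surviving subpaths.

**Definition 10 (Ring system).** A *ring system* is a family of disjoint connected sets, called *rings*, that avoid $K$, pairwise do not touch, and each induce a graph of treewidth at most $\omega$. A vertex in no ring is *plain*. A variant is *tight* if it has the fewest plain vertices among all variants.

Fix a ring system and a tight variant $C$, and orient $C$. A *chord* is a path with both ends on arcs that uses no edge of $C$, and whose inner vertices lie in rings and outside $C$.

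A *weave* consists of six disjoint segments, in cyclic order $\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3$, and nine disjoint chords, from $a_{ij}\in\alpha_i$ to $b_{ij}\in\beta_j$. We call the $\alpha_i$ *rows* and the $\beta_j$ *columns*, and we require the following.

- The ends appear in increasing order of $j$ on every row, or in decreasing order on every row. The same holds for $i$ on the columns.
- On every row, or on every column, a plain vertex lies strictly between each two consecutive ends.

**Lemma 11.** *None of the following exists.*

**(a)** *A chord with both ends on one arc and a plain vertex strictly between them on that arc.*

**(b)** *Disjoint segments $\alpha,\beta,\gamma$ as follows. The segment $\beta$ contains disjoint segments $\beta_1,\dots,\beta_4$ in this order, with a plain vertex between each two consecutive ones. Each $\beta_i$ has a chord to $\alpha$ and a chord to $\gamma$, and chords with different indices are disjoint.*

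**(c)** *A weave.*

*Proof.* In each case we find a variant that gains only ring vertices and loses a plain vertex. For (a), use the chord as a shortcut.

For (b), orient $C$ so that $\beta_1,\dots,\beta_4$ appear in order. By the symmetry of $\alpha$ and $\gamma$, assume the cyclic order is $\alpha,\beta,\gamma$. Exchange along the chords from $\beta_3$ and $\beta_4$ to $\alpha$. This deletes a plain vertex, so we are done if one cycle results. Otherwise, one of the two cycles contains the part of $\beta$ from $\beta_1$ to $\beta_2$, and the other contains $\gamma$. Exchanging along the chords from $\beta_1$ and $\beta_2$ to $\gamma$ joins them.

For (c), write $+$ for increasing and $-$ for decreasing order. As rows and columns are symmetric, there are three cases. Choose a set $X$ of index pairs from the table. It has two pairs or none in each row and each column. Add the chords indexed by $X$, and on each segment delete the edges and inner vertices of the subpath between their ends.

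| rows, columns | $X$ | surviving subpaths of $C$, given by their ends |
|---|---|---|
| $+,-$ | $11,12,21,22$ | $(a_{12},a_{21}),\ (b_{21},a_{22}),\ (b_{22},b_{11}),\ (a_{11},b_{12})$ |
| $+,+$ | $11,13,22,23,31,32$ | $(a_{13},a_{22}),\ (b_{22},b_{31}),\ (a_{31},a_{23}),\ (b_{23},a_{11}),\ (b_{11},a_{32}),\ (b_{32},b_{13})$ |
| $-,-$ | $11,12,21,23,32,33$ | $(a_{11},a_{23}),\ (b_{23},a_{12}),\ (b_{12},b_{33}),\ (a_{33},a_{21}),\ (b_{21},a_{32}),\ (b_{32},b_{11})$ |

In each case all surviving subpaths are listed, and each is joined by a chord to the next one in cyclic order. So the result is a single cycle. It has lost the inner vertices between two ends on a row and between two ends on a column, and one of these vertices is plain. ∎

Let $R$ be a ring that meets $C$. A *run* is a maximal segment contained in $R$. A *bridge* is a component of $G[R\setminus V(C)]$. Since rings do not touch, two runs on one arc have a plain vertex between them, and no two bridges touch. Assign each bridge to a run of its ring that it touches. A run together with its bridges is a *block*.

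Two touching blocks lie in the same ring and contain a chord between their runs. By Lemma 11(a), their runs lie on different arcs. A *piece* is a segment that contains every run it meets. For a piece $\alpha$, let $\widehat\alpha$ be the union of $\alpha$ and the bridges assigned to its runs.

**Lemma 12.** *There is an integer constant $c\ge1$ such that, for any $p$ disjoint pieces, the contact graph of the sets $\widehat\alpha$ has at most $cp$ edges.*

*Proof.* By Proposition 6 it suffices to exclude $K_{s,s}$ for some constant $s$. Suppose that $\widehat\alpha_i$ touches $\widehat\beta_j$ for all $i,j\in[s]$. We pass to subsets of these rows and columns a bounded number of times. The number that remain grows with $s$, and we continue to call it $s$.

First arrange that the cyclic order is $\alpha_1,\dots,\alpha_s,\beta_1,\dots,\beta_s$ and that no edge of $C$ joins a row to a column. Choose a chord from $a_{ij}\in\alpha_i$ to $b_{ij}\in\beta_j$. It is a single edge, or its inner vertices lie in a bridge $B_{ij}$ of $\widehat\alpha_i$ or of $\widehat\beta_j$. By Proposition 7, we may assume that the following do not depend on $i<i'$ and $j<j'$:

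- which of the three forms the chord has;
- whether $B_{ij}=B_{ij'}$, and whether $B_{ij}=B_{i'j}$;
- whether $a_{ij}$ precedes, equals or follows $a_{ij'}$, and whether a plain vertex lies strictly between them;
- the same for $b_{ij}$ and $b_{i'j}$.

By symmetry, assume that no chord uses a bridge of a column. Then $b_{ij}$ has a neighbor in $\widehat\alpha_i$. Since degrees are bounded, the ends on a column are distinct, and hence appear in monotone order. Call the columns *spread* if plain vertices lie between their ends. If they are not spread, then after discarding the first and last row, all ends on a column lie in one run.

**Case I: $B_{ij}=B_i$ does not depend on $j$.** If the columns are spread, then $\beta_1,\beta_2,\beta_3$, with chords through $B_1,\dots,B_4$, contradict Lemma 11(b). Otherwise, the bridges $B_i$ and the runs on the columns form a $K_{s,s}$ minor. Their union is connected and has no plain vertex, so it lies in one ring. For $s>\omega$ this is impossible.

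**Case II: the chords are edges, or the bridges $B_{ij}$ are all distinct.** By the degree bound, the ends on a row are also distinct and monotone. So the chords are disjoint. If the rows or the columns are spread, we have a weave, contrary to Lemma 11(c). Otherwise, after discarding the first and last column, the runs and chords again form a $K_{s,s}$ minor in one ring. ∎

The next lemma says that, on average, an arc of a tight variant meets few rings.

**Lemma 13.** *There is an integer constant $c_1$ with the following property. Let $\mathcal R$ be any set of rings, and let $N$ arcs meet $\bigcup\mathcal R$. Then at most $c_1N+2|\mathcal R|$ pairs (ring of $\mathcal R$, arc) intersect.*

*Proof.* Assume $N\ge1$. For each $R\in\mathcal R$ that meets $C$, order its blocks so that each block after the first touches an earlier one. Consider an arc whose first block $b''$ is in position three or later. Choose an earlier block $b$ touching $b''$, and a block $b'$ that is earlier than $b''$ and touches $b$. Call $(b',b,b'')$ a *record* with *center* $b$.

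The three blocks of a record lie on three different arcs. Within one ring, different records have different unordered pairs of outer arcs. Indeed, the arc of $b''$ is the one that appears later, and it has only one record. Every ring has a record for all but at most two of the arcs that it meets. So it suffices to bound the number of records by $c_1N$.

Let $J$ be the number of blocks that are centers, and put $L=32c^2$. Cut each of the $N$ arcs into *full* pieces with exactly $L$ centers and at most one piece with fewer. Suppose that at least $N$ pieces are full. Then at least half of all pieces are full, so by Lemma 12 some full piece $\beta$ has degree at most $4c$ in the contact graph.

Choose one record for each center on $\beta$. There are fewer than $8c^2$ pairs of neighbors of $\beta$, so four of these records have their outer blocks in the same two pieces $\alpha,\gamma$. By the previous paragraphs, they come from four different rings. This contradicts Lemma 11(b). Hence $J<2LN$.

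Now cut the arcs again, making the run of each center a piece by itself. This gives at most $N+2J$ pieces. Records with the same center have their last blocks on different arcs, so their number is at most the degree of the center's piece. By Lemma 12, there are at most $2c(N+2J)\le2c(1+4L)N$ records. ∎

We can now state the condition for deletion. Let $n\ge\max(2,|V(G)|)$, and set
$$\ell=4c_1,\qquad q=33^2,\qquad \lambda=2\max(q,\ell)+1,\qquad h=2q+2\ell\lceil\log n\rceil .$$

**Definition 14 (Shielded set).** A set $Z$ is *shielded* if there are sets $Z\subseteq\Omega_0\subseteq\dots\subseteq\Omega_h\subseteq V(G)\setminus K$ with the following properties.

1. There is a ring system partitioned into families $\mathcal R_e$, for even $e\in[h]$, with $|\mathcal R_e|\le1+2^{e/\lambda}$. The rings of $\mathcal R_e$ lie in $\Omega_e$, and every path from $\Omega_e$ to $K$ meets one of them.
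2. For $d\in\{0,q\}$ and every set $S$ of fewer than $q$ vertices, some connected set $B\subseteq\Omega_{d+q}\setminus(Z\cup S)$ meets every path from $\Omega_d$ to $K$.

**Lemma 15.** *If $Z$ is shielded, then there is a variant that avoids $Z$.*

*Proof.* Let $C$ be tight for the ring system in Property 1.

**Step 1: few arcs come close to $Z$.** Let $d_i=2q+2\ell i$, and let $N_i$ be the number of arcs that meet $\Omega_{d_i}$. Each such arc leads to $K$, so it meets a ring of $\mathcal R_e$ for each of the $\ell$ even values $e\in(d_i,d_{i+1}]$. These rings lie in $\Omega_{d_{i+1}}$, and $d_{i+1}/\lambda\le i+2$. Lemma 13 gives
$$\ell N_i\le c_1N_{i+1}+2\ell\,(1+2^{i+2}),\qquad\text{and hence}\qquad N_i\le \tfrac14N_{i+1}+2^{i+4}.$$
Iterating $\lceil\log n\rceil$ times gives $N_0\le 4^{-\lceil\log n\rceil}n+\sum_{i\ge0}2^{4-i}\le33$.

**Step 2: avoiding $Z$ with several cycles.** Let $\mathcal A$ be the set of arcs that meet $\Omega_q$. If it is empty, we are done. Orient $C$, and let $X$ and $Y$ be the sets of first and last vertices of these arcs. Let $F$ be the union of $G[\Omega_q]$ and the arcs in $\mathcal A$, with $Z$ deleted. By Property 2, no vertex of $Z$ is adjacent to $K$, so $X\cup Y\subseteq V(F)$.

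Let $|S|<|\mathcal A|$. Some arc in $\mathcal A$ avoids $S$. If it also avoids $Z$, it is an $X$–$Y$ path in $F-S$. Otherwise, take $B$ from Property 2 with $d=0$. The arc meets $B$ before its first vertex in $Z$ and after its last one, so again $F-S$ has an $X$–$Y$ path. By Menger's theorem, $F$ has $|\mathcal A|$ disjoint $X$–$Y$ paths. Put them in place of the arcs in $\mathcal A$.

Each new path meets $\Omega_q$, because otherwise it would equal an arc in $\mathcal A$ that avoids $\Omega_q$. Each resulting cycle contains a new path. So we have a family of disjoint cycles avoiding $Z$ such that:

- together they contain all edges of $C_0$ incident with $K$;
- each of them meets both $K$ and $\Omega_q$;
- at most 33 of their arcs meet $\Omega_{2q}$.

**Step 3: merging.** Take a family with these properties and as few cycles as possible. Suppose it has more than one. Let $D$ be one of its cycles, and fix $u\in V(D)\cap\Omega_q$. Every set $B$ from Property 2 with $d=q$ meets every cycle of the family. By Menger's theorem, $G[\Omega_{2q}\setminus Z]$ has $q$ disjoint paths from $D$ to the other cycles, with no inner vertex on any cycle.

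Since $q>2\cdot16\cdot17$, three of these paths join the same two arcs. For two of the three, $u$ does not lie strictly between their ends on that arc of $D$. Exchange along these two paths. This joins two cycles, keeps $u$, and replaces two arcs that meet $\Omega_{2q}$ by two arcs. All three properties are preserved, contrary to minimality. So the family is a single variant. ∎

## 4 Subgraphs of Small Treewidth

In this section $G$ is a connected string graph with $n\ge2$ vertices and maximum degree at most $\Delta$, given with a representation. We first organize it into a tree of connected parts. Put $\omega=6(\Delta+1)(\Delta+2)$.

**Lemma 16.** *In polynomial time one can compute a rooted tree $T$ and a partition of $V(G)$ into connected parts $V_x$, $x\in V(T)$, such that:*

1. *two parts touch exactly when their nodes are adjacent in $T$;*
2. *the parts at any $m$ consecutive depths induce a graph of treewidth at most $\omega m$.*

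*Proof.* Delete from $P$ all vertices and edges that lie in no $P[P_v]$, and embed the resulting connected graph. A region is *incident* with the faces at its vertices. The faces incident with a connected vertex set are connected in the dual graph.

Let $\mathcal F_0$ consist of the outer face. Let $L_i$ be the set of vertices of $G$, not in an earlier level, whose regions are incident with a face in $\mathcal F_i$. Obtain $\mathcal F_{i+1}$ from $\mathcal F_i$ by adding all faces incident with these regions. Every $\mathcal F_i$ is connected in the dual. Adjacent vertices of $G$ have a common incident face, so their levels differ by at most one.

Let $D$ be a component of $G[\bigcup_{j>i}L_j]$. The faces incident with its regions lie in one component $\mathcal H$ of the dual minus $\mathcal F_i$. Both $\mathcal H$ and its complement are connected in the dual, so the edges between them form a cycle $Q$ of $P$. A region that contains an edge of $Q$ is incident with a face in $\mathcal F_i$ and with a face outside it, so it has level $i$. The region of a neighbor of $D$ is incident with faces on both sides of $Q$, so it meets $Q$. Hence all neighbors of $D$ lie in one component of $G[L_i]$.

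It follows that each component of $G[\bigcup_{j\ge i}L_j]$ contains exactly one component of $G[L_i]$. Take the components of the graphs $G[L_i]$ as the parts at depth $i$. This gives Property 1.

For Property 2, add to $P$ a vertex in each face, adjacent to all vertices on the boundary of that face. Color $G$ properly with $\Delta+1$ colors. We grow a spanning tree of the enlarged planar graph in stages, starting from the vertex of the outer face. In stage $i$ we do the following.

- If $i\ge1$, attach the vertex of each face in $\mathcal F_i\setminus\mathcal F_{i-1}$ to a vertex of a region of level $i-1$.
- Attach each missing vertex on a face in $\mathcal F_i$ to the vertex of such a face. Now every region of level $i$ meets the tree.
- For each color in turn, extend the tree inside each region of level $i$ and that color until the region is covered.

Regions of the same color are disjoint. So, on a path to the root, the vertices of $P$ added in stage $i$ are covered by $\Delta+2$ regions. They lie only in regions of levels $i$ and $i+1$. Therefore such a path meets at most $2(\Delta+1)(\Delta+2)$ regions of each level.

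Apply Proposition 8, and replace each bag by the set of vertices of $G$ whose regions meet it. This is a tree decomposition of $G$ with at most $\omega$ vertices of each level in each bag. Property 2 follows. ∎

The *depth* of a vertex is the depth of its part. Write $G_x$ for the union of the parts in the subtree of $x$. Write $x_{-d}$ for the ancestor of $x$ at distance $d$. Take $q,\lambda,h$ from Section 3, and fix an integer $t>2h$.

**Safe vertices.** Let $v$ have depth $\delta$, and let $\sigma_i=|G_x|$ for the ancestor $x$ of its part at depth $i$. An integer $j>h$ is *unsafe* for $v$ if $|j-\delta|\le h$, or if $j<\delta-h$ and
$$\sigma_{j-d}>2^{d/\lambda}\,\sigma_{j+d}\qquad\text{for some }d\in[h].$$
For a *shift* $a\in\{0,\dots,t-1\}$, the *cut depths* are the integers $j>h$ with $j\equiv a\pmod t$. Let $U_a$ be the set of vertices for which no cut depth is unsafe.

**Lemma 17.** *Each vertex lies outside at most $b:=2h+1+5\lambda\log n$ of the sets $U_a$.*

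*Proof.* The first condition accounts for at most $2h+1$ integers. For each $j$ that satisfies the second, take a witnessing interval $[j-d,j+d]$. Greedily select disjoint intervals from these, longest first. Every such $j$ is within $2d'$ of the center of a selected interval of radius $d'$. So their number is at most $5\sum d'$.

The value $\log\sigma_i$ is nonincreasing in $i$, lies in $[0,\log n]$, and drops by more than $d'/\lambda$ on a selected interval. Hence $\sum d'\le\lambda\log n$. ∎

Fix $a$ and put $U=U_a$. A node $x$ is *live* if $G_x$ meets $U$, and *dead* otherwise. A *cut node* is a live node at a cut depth.

**Observation 18.** *Let $x$ be a cut node at depth $j$, and let $d\in[h]$. The subtree of $x_{-d}$ has at most $2^{d/\lambda}$ live nodes at each depth in $[j-d,j+d]$.*

*Proof.* No vertex of $U$ has depth within $h$ of $j$. So each of these live nodes has a live descendant $y$ at depth $j+d$. Since $j$ is not unsafe for a vertex of $G_y\cap U$, we have $|G_y|\ge2^{-d/\lambda}|G_{x_{-d}}|$. At most $2^{d/\lambda}$ nodes at depth $j+d$ can satisfy this. ∎

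As $\lambda>2q$, the live nodes in the subtree of $x_{-2q}$, down to depth $j+2q$, form a path $x_{-2q},\dots,x_0=x,\dots,x_{2q}$. For $0\le d\le h$, let $\Omega_d(x)$ be $G_{x_{-d}}$ minus all sets $G_y$ with $y$ live at depth $j+d+1$. These sets increase with $d$ and avoid $U$.

The sets $\Omega_{2q}(x)$ of different cut nodes are disjoint. At equal depths this follows from the path just described. At different depths it follows from $t>4q$.

**Deletion scheme.** We obtain an induced subgraph $H_a$ in two phases. Vertex sets are always understood to be restricted to the current graph.

**Phase I.** Call a node $y$ *remote* if $y_{-h}$ exists and is dead. Delete the parts of all remote nodes, and call the result $G_1$.

**Phase II.** Consider each cut node $x$. While $\Omega_{2q}(x)$ contains more than $q$ disjoint paths from $V_{x_{-2q}}$ to $V_{x_{2q}}$, delete a vertex of $V_x$.

Every such path meets $V_x$, and a deletion lowers the maximum number of disjoint paths by at most one. So this number ends at most $q$, and it is exactly $q$ if anything was deleted. By Menger's theorem, a set $S_x\subseteq\Omega_{2q}(x)$ of at most $q$ vertices meets all such paths in $H_a$. Neither phase deletes a vertex of $U$.

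**Lemma 19.** *The graph $H_a$ has treewidth $O(t)$.*

*Proof.* Make every $S_x$ a clique, and call the result $H^+$. Let $A_x$ be the set of vertices outside $G_{x_{-2q}}$, and let $B_x=G_{x_{-2q}}\setminus\Omega_{2q}(x)$. For every other cut node $x'$, the set $\Omega_{2q}(x')$ is connected in $G$ and disjoint from $\Omega_{2q}(x)$. It therefore lies in $A_x$ or in $B_x$. So $S_x$ separates $A_x$ from $B_x$ in $H^+$.

Let $F$ be a connected induced subgraph of $H^+$ with no separating clique, and let $u\in V(F)$ have the least depth $\delta$. Suppose that some $v\in V(F)$ has depth greater than $\delta+t+4h$. Since $v$ survived Phase I, its part has a live ancestor of depth greater than $\delta+t+3h$. Choose a cut depth in $(\delta+h,\delta+h+t]$, and let $x$ be the ancestor of the part of $v$ at that depth. Then $x$ is a cut node, $u\in A_x$ and $v\in B_x$. This is a contradiction, so $F$ occupies $O(t)$ consecutive depths.

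In $G_1$, each set $\Omega_{2q}(x)$ is connected and occupies $O(h)$ consecutive depths. By Lemma 16, the subgraph of $G_1$ induced by $V(F)$ and the sets $\Omega_{2q}(x)$ that meet it has a tree decomposition of width $O(t)$. For each such $x$, add $S_x$ to every bag that meets $\Omega_{2q}(x)$.

These sets are connected, so we still have a tree decomposition, and it now covers all edges of $F$. They are disjoint, so each bag grows by a factor of at most $q+1$. Thus $F$, and hence $H^+$, has treewidth $O(t)$. ∎

**Lemma 20.** *Let $C$ be a path (resp. cycle) of $G$ that meets $U$. Then $H_a$ has a path (resp. cycle) containing all vertices of $C$ in $U$ and all edges of $C$ between them.*

*Proof.* Let $K=V(C)\cap U$. If $C$ is a cycle, put $C_0=C$. If it is a path, trim it so that both ends lie in $K$. If at most two vertices remain, we are done. Otherwise close it into a cycle $C_0$, using a virtual edge if necessary. It suffices to find a variant in $H_a$ and, in the case of a path, remove the closing edge.

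We perform the deletions one set at a time and show that each deleted set is shielded in the current graph. Lemma 15 then preserves a variant at every step.

In Phase I, the deleted sets are $Z=G_y$ for the topmost remote nodes $y$. Put $\Omega_d=G_{y_{-d}}$ and $\mathcal R_e=\{V_{y_{-e}}\}$. No proper ancestor of $y$ is remote, so these parts are intact. Since $y_{-h}$ is dead, $\Omega_h$ avoids $K$. Parts whose depths differ by at least two do not touch, and Property 1 of Definition 14 follows. For Property 2, let $B$ be one of the $q$ parts $V_{y_{-e}}$, $d<e\le d+q$, that avoids $S$.

In Phase II, let $Z\ne\emptyset$ be the set deleted at a cut node $x$ of depth $j$. Put $\Omega_d=\Omega_d(x)$. Let $\mathcal R_e$ consist of $V_{x_{-e}}$ and the parts of the live nodes at depth $j+e$ below $x_{-e}$. These nodes are live and not at a cut depth, so their parts are intact. For even $e$ they form a ring system. Every edge that leaves $\Omega_e$ starts in a ring of $\mathcal R_e$, and Observation 18 bounds $|\mathcal R_e|$. This proves Property 1.

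For Property 2, choose $e,e'\in(d,d+q]$ such that $V_{x_{-e}}$ and $V_{x_{e'}}$ avoid $S$. One of the $q$ disjoint paths that remain after deleting $Z$ also avoids $S$. A minimal subpath of it between these two parts lies in $\Omega_{d+q}$. Let $B$ be the union of this subpath and the two parts. A path from $\Omega_d$ to $K$ must reach $V_{x_{-2q}}$ or $V_{x_{2q}}$, so it meets one of the two parts. ∎

## 5 The Algorithm

Now let $G$ be as in Theorem 2, with a cell partition of degree $\Delta$. We first reduce to bounded degree by the marking method of [13, 22]. We include a proof for arbitrary cell partitions and weights.

Call an edge between different cells *external*. For every two touching cells, take a maximal matching between them, and truncate it to $4\Delta+1$ edges if it is larger. Mark its endpoints. For each of these endpoints, also mark $2\Delta+1$ of its neighbors in the other cell, or all of them if there are fewer. Every cell receives $O(\Delta^3)$ marks.

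In each cell keep the marked vertices and three unmarked ones, or all unmarked ones if there are fewer. Let $G'$ be the induced subgraph on the kept vertices, with their original weights. If a cell $Q$ has omitted vertices, choose an edge $e_Q$ between two of its kept unmarked vertices, and give it the total weight of the omitted ones. All other edges have weight zero. Then $G'$ is a string graph of bounded degree.

**Lemma 21.** *The maximum weight of a path (resp. cycle) is the same in $G$ and $G'$. A solution in $G'$ can be turned in polynomial time into one of the same weight in $G$.*

*Proof.* For the second statement, insert the omitted vertices of $Q$ into $e_Q$ whenever this edge is used.

Conversely, take a maximum-weight solution $C$ in $G$. Choose it with the fewest external edges and, subject to that, the fewest external edges with an unmarked end. If $C$ lies in one cell, then $G'$ has a solution of the total weight of that cell. So assume it does not.

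Orient $C$. Two edges $uv,u'v'$ directed from one cell to the same other cell could be replaced by $uu',vv'$. So every cell has at most $2\Delta$ *portals*, that is, vertices incident with external edges of $C$. A vertex of $C$ that is not a portal can be removed from $C$, because its neighbors on $C$ lie in its own cell.

Suppose that an external edge $uv$ of $C$ has an unmarked end. If the matching between the two cells has $4\Delta+1$ edges, one of them, $u'v'$, has no portal as an end. Remove $u',v'$ from $C$ if they are present, and replace $uv$ by $uu'v'v$.

Otherwise the matching is maximal, so it covers an end of $uv$, say $v$. Then $u$ is unmarked, so $v$ has $2\Delta+1$ marked neighbors in the cell of $u$. One of them, $u'$, is not a portal. Remove it if it is present, and replace $uv$ by $uu'v$. Both cases contradict the choice of $C$.

Thus no unmarked vertex is a portal. In every cell $Q$ where $C$ has unmarked vertices, remove all but one of them. Replace that one by a path through the kept unmarked vertices, using $e_Q$ if it is defined. The result lies in $G'$ and has at least the weight of $C$. ∎

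**Algorithm Specification.** We may assume that the optimum is positive. Given $G$ and $\varepsilon$, the algorithm works as follows.

1. Compute the weighted graph $G'$. Run Steps 2–4 on each of its components with at least two vertices, with the constants for the maximum degree of $G'$. For Long Path, also record each isolated vertex as a solution.
2. Compute the tree $T$ of Lemma 16. Put $t=\max(2h+1,\lceil2b/\varepsilon\rceil)$, with $b$ as in Lemma 17.
3. For each shift $a\in\{0,\dots,t-1\}$, compute $U_a$ and $H_a$.
4. Find a maximum-weight path (resp. cycle) in each $H_a$ by Proposition 9.
5. Lift the heaviest solution found to $G$ by Lemma 21, and return it.

**Analysis.** We bound the running time and then the approximation ratio.

**Lemma 22.** *The algorithm runs in time $n^{O(1/\varepsilon)}$ times a polynomial in the input size.*

*Proof.* We have $t=O(\log n/\varepsilon)$. Steps 1, 2 and 5 take polynomial time. So does each iteration of Step 3, using maximum flows in Phase II. By Lemma 19, each call in Step 4 takes $2^{O(t)}=n^{O(1/\varepsilon)}$ times polynomial time. ∎

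**Lemma 23.** *The returned solution has weight at least $1-\varepsilon$ times the optimum.*

*Proof.* Let $C$ be optimal in $G'$. If it is an isolated vertex, it is recorded in Step 1. Otherwise consider its component. By Lemma 17, each vertex or edge of $C$ fails to lie inside $U_a$ for at most $2b\le\varepsilon t$ shifts. So for some $a$, the vertices and edges of $C$ inside $U_a$ carry at least a $1-\varepsilon$ fraction of its weight. By Lemma 20, a solution in $H_a$ contains all of them. Lemma 21 completes the proof. ∎

Lemmas 22 and 23 prove Theorem 2, and with it Theorem 1.

## 6 Hardness of Approximation

We now prove Theorem 3. The idea for disk graphs is that one large disk can carry a path over many other paths. It is adjacent to all of them, but it can be visited only once. We make both of its intended edges valuable, so that any other use of it is costly. We start from two known results.

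**Proposition 24 ([11]).** *There is a $\delta>0$ with the following property. Consider formulas in which each clause has three distinct variables and each variable occurs in five clauses. It is NP-hard to distinguish satisfiable ones from those in which every assignment violates at least a $\delta$ fraction of the clauses.*

**Proposition 25 ([4]).** *Unless P = NP, Long Path has no polynomial-time constant-factor approximation on cubic Hamiltonian graphs.*

**A graph with heavy edges.** Take a formula as in Proposition 24 with $m$ clauses, where $m$ is large. A *rail* is a path $a_0a_1\dots a_5$. To *pair* it with a rail $b_0\dots b_5$ is to add the four *rungs* $a_ib_i$, $i\in[4]$. We build a graph $G_0$ from the following gadgets.

- A *variable gadget* is a cycle formed by two paths from an entry vertex to an exit vertex, its *true* and *false* branch. Each branch is a concatenation of the rails assigned to it below, or a path of length two if it has none.
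- A *clause gadget* has vertices $y_0,\dots,y_3$, a rail from $y_{i-1}$ to $y_i$ for each $i\in[3]$, and a vertex $z$ adjacent to $y_0,\dots,y_3$. Its entry is $y_0$ and its exit is $y_3$.

Pair the $i$-th rail of a clause with a new rail in the gadget of its $i$-th variable. For $i=1,3$ this rail lies on the branch that falsifies the literal. For $i=2$ it lies on the branch that satisfies it.

Add vertices $s,s'$ and the edge $ss'$. Chain all gadgets by edges from $s$ to the first entry, from each exit to the next entry, and from the last exit to $s'$. The chain edges and the rungs are *heavy*, and all other edges are *light*. The heavy edges form a matching of size $\Theta(m)$.

Let $L$ be the edge set of a family of disjoint paths in $G_0$. A *defect* of $L$ is a heavy edge outside $L$, or a vertex of degree one in $L$.

**Lemma 26.** *If the formula is satisfiable, then $G_0$ has an $s$–$s'$ path containing all heavy edges. If every assignment violates at least $\delta m$ clauses, then every such $L$ has at least $\delta m/10$ defects.*

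*Proof.* Given a satisfying assignment, follow the chain, and in each variable gadget take the branch of its value. Call the rails on these branches *on* and the other variable rails *off*. A clause rail is on if its partner is off.

The pattern (off, on, off) in a clause would mean that all three literals are false. In every other pattern the off rails are consecutive, and we bypass them through $z$. Finally, traverse every on rail as $a_0a_1b_1b_2a_2a_3b_3b_4a_4a_5$. This collects all rungs.

For the second statement, call a gadget *clean* if none of its vertices is a defect or is incident with one. In a clean gadget, each inner vertex of a rail has exactly one rail edge in $L$. So the rail is either *on*, using $a_0a_1,a_2a_3,a_4a_5$, or *off*, using $a_1a_2,a_3a_4$. Two paired rails in clean gadgets have different states, since otherwise $L$ contains a 4-cycle.

In a clean variable gadget, the entry has one light edge in $L$. The rails of that branch are on, and those of the other branch are off. Give the variable the value of that branch, and give the remaining variables arbitrary values. A clean clause gadget cannot have the pattern (off, on, off), because $y_0$, $y_1$ and $y_3$ would all need their edges to $z$.

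So a clause is satisfied whenever its gadget and its three variable gadgets are clean. A defect spoils at most two gadgets, and a gadget affects at most five clauses. ∎

**The frame.** Place the vertices of $G_0$, except the vertices $z$, on the horizontal axis at multiples of 10. Put them gadget by gadget, each in its order along the cycle or along the rails, with $s$ leftmost and $s'$ rightmost.

Draw the light edges without crossings as axis-parallel curves on or above the axis, with all corners at multiples of 10. For a variable, one edge passes over the rest of its cycle. For a clause, $z$ lies above the rails and uses its four directions. The edge $ss'$ passes over everything. Let $\Lambda=O(m)$ be the width of the drawing.

Let the $i$-th heavy edge have its ends at abscissae $x<x'$. Draw vertical *wires* from both ends down to height $-i\Lambda$. Add horizontal *leads* to the left of $s$ and to the right of $s'$. Put a disk of diameter 1 at every integer point of the light edges, wires and leads.

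For the $i$-th heavy edge, add a *hub*: the disk whose horizontal diameter is $[x+2.5,\,x'-2.5]$ at height $-i\Lambda$. On each side of the hub, a square of side 2 fits between it and the last disk of the wire. We call these squares *slots*. The interior of a slot meets no disk. The midpoint of each vertical side lies on exactly one disk, namely the hub or the last disk of the wire.

The hubs are pairwise disjoint and meet only wire disks. Hence every clique has at most three disks.

Let $F$ be the intersection graph of these disks, with an extra *slot edge* across each slot. Let $M=\Theta(m)$ be the number of slots. Apart from the leads, $F$ is a subdivision of $G_0$ with additional edges at the hubs.

**Lemma 27.** *There is a constant $\eta>0$ such that, if every assignment violates at least $\delta m$ clauses, every path in $F$ uses at most $(1-\eta)M-3$ slot edges.*

*Proof.* Suppose a path misses $\mu$ slot edges. Delete from it all hubs incident with a missed slot edge. At most $\mu+1$ paths remain. Every remaining hub uses its two slot edges, and hence none of its additional edges.

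Let $L$ be the set of edges of $G_0$ whose subdivisions are contained in these paths. Then $L$ is the edge set of at most $\mu+1$ disjoint paths. A heavy edge outside $L$ has a missed slot edge, or one of the remaining paths ends inside its subdivision. So $L$ has at most $5\mu+4$ defects. Lemma 26 gives $\mu\ge(\delta m/10-4)/5$, which proves the claim for large $m$. ∎

*Proof of Theorem 3(1).* A *module* is a set of disks in a square that meets the boundary only in the midpoints of the two vertical sides. Each of these midpoints lies on exactly one disk, called a *terminal*. With leads of suitable polynomial length, the frame is a module. Let $W$ be its number of disks.

Let $\mathcal D_0$ be a row of $W$ tangent disks. Obtain $\mathcal D_{r+1}$ from the frame by putting a scaled copy of $\mathcal D_r$ in every slot. Each copy is attached to the frame by exactly two edges, one at each terminal. Thus no $\mathcal D_r$ has a clique on four vertices. For fixed $r$, it can be constructed with rational coordinates in polynomial time.

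Suppose the formula is satisfiable. By Lemma 26 and induction, $\mathcal D_r$ has a path between its terminals on at least $M^rW$ vertices. For $r\ge1$, using the edge $ss'$ of the outermost frame in place of the leads gives a cycle on at least $M^rW$ vertices.

Suppose instead that every assignment violates at least $\delta m$ clauses. We claim that every path in $\mathcal D_r$ has at most $p_r=((1-\eta)M)^rW$ vertices. This is clear for $r=0$.

A path in $\mathcal D_{r+1}$ meets the copies that contain its ends in at most two subpaths in total. Every other copy that it meets is traversed once, from terminal to terminal, and these traversals correspond to slot edges of a path in $F$. By Lemma 27, the path has at most
$$\big((1-\eta)M-3+2\big)\,p_r+W\le p_{r+1}$$
vertices. The same bound holds for cycles. The gap $(1-\eta)^{-r}$ exceeds any given constant for a suitable fixed $r$. ∎

*Proof of Theorem 3(2).* Take a cubic Hamiltonian graph on $n$ vertices. Put its $j$-th vertex at $(6j,0,0)$, and assign the offsets $-2,0,2$ to the three edges at that vertex. The end of the $i$-th edge with offset $d$ runs through $(6j+d,0,0)$, $(6j+d,2i,0)$ and $(6j+d,2i,2)$. Join the two ends of the edge by a straight segment.

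These curves are internally disjoint, and all their corners have even coordinates. So balls of diameter 1 at their integer points represent a subdivision of the graph. Let $W$ be the number of these balls. In the interior of each subdivided edge, replace one ball by $W$ copies.

The resulting unit ball graph has a cycle on at least $nW$ vertices. A path on at least $nW/\kappa$ vertices meets at least $n/\kappa-1$ of the groups of copies. It fully traverses all but at most two of the corresponding edges, and those form a path in the cubic graph. So a constant-factor approximation for either problem would contradict Proposition 25. ∎
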